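\documentclass{article}

\title{Dimension Spectra of Lines via Leftmost Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{obs}[thm]{Observation}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\spec}{sp}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\fl}[2]{\lfloor #1\rfloor_{#2}}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be the planar line with slope $a$ and intercept $b$, and let $d=\min\{\dim(a,b),1\}$. N.~Lutz and Stull proved that every number in $[d,1+d]$ is the effective Hausdorff dimension of a point of $L$, provided that $\dim(a,b)=\Dim(a,b)$. Stull later removed this hypothesis. We give a short proof for all lines. For $\alpha\in[d,1+d)$, we show that the leftmost point whose complexity stays above $\alpha r$ at all precisions $r\geq r_0$ has dimension exactly $\alpha$. The only ingredient is one inequality, which follows from counting and symmetry of information.
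\end{abstract}

\section{Introduction}

The \emph{effective Hausdorff dimension} $\dim(p)$ and \emph{effective packing dimension} $\Dim(p)$ of a point $p\in\R^m$ are the lower and upper rates at which its approximations accumulate algorithmic information~\cite{Lutz03,AHLM07}. Since these notions apply to single points, each set $E\subseteq\R^m$ has a \emph{dimension spectrum}
\[\spec(E)=\{\dim(p):p\in E\}\,.\]

J.~Lutz conjectured that the spectrum of every planar line contains an interval of length one. Write $L_{a,b}$ for the graph of $x\mapsto ax+b$, and put $d=\min\{\dim(a,b),1\}$. A theorem of Turetsky~\cite{Ture11} gives $1\in\spec(L_{a,b})$, and N.~Lutz and Stull~\cite{LutStu20} showed that almost every point of $L_{a,b}$ has dimension $1+d$. The main theorem of their next paper~\cite{LutStu17} is that
\begin{equation}\label{eq:main}
[d,1+d]\subseteq\spec(L_{a,b})
\end{equation}
whenever $\dim(a,b)=\Dim(a,b)$. Stull~\cite{Stull22} settled the conjecture by proving~\eqref{eq:main} for all $a$ and $b$.

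This paper gives a simpler proof of~\eqref{eq:main}, also for all $a$ and $b$ (Theorem~\ref{thm:main}). Both earlier proofs build the desired point in stages and then estimate its complexity over several ranges of precision. We instead take the leftmost point that satisfies the desired lower bound. If its dimension were too large, then replacing its late digits with random ones would give another such point farther to the left. The argument needs no sequence of stages, no complexity-lowering oracles, and no separate treatment of low- and high-dimensional lines. It assumes only textbook facts about Kolmogorov complexity.

Section~\ref{sec:prelim} lists those facts. Section~\ref{sec:approach} explains the approach, relates it to earlier work, and states two lemmas, which are proved in full in the appendix. Section~\ref{sec:main} proves the theorem, and Section~\ref{sec:future} raises some questions.

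\section{Preliminaries}\label{sec:prelim}

Fix $a,b\in\R$, and let $f(x)=ax+b$ and $d=\min\{\dim(a,b),1\}$. For $v\in\R$ and $r\in\N$, let $\fl{v}{r}=2^{-r}\lfloor 2^rv\rfloor$. Logarithms are binary.

\subsection{Kolmogorov Complexity in Discrete Domains}

We write $K(\sigma\mid\tau)$ for the prefix-free complexity of $\sigma$ given $\tau$. At a precision $r\geq 2$, we write $A\lesssim B$ for $A\leq B+O(\log r)$, and $A\approx B$ when this holds in both directions. Implicit constants depend only on $a$, $b$, and the randomness constant of Section~\ref{ssec:relative}. The finite objects we consider have $O(r)$-bit encodings. An integer of size $O(r)$ costs $O(\log r)$ bits, so we supply such integers to programs freely. We use subadditivity and the following standard facts~\cite{LiVit08}.

\begin{description}
\item[Symmetry of information.] $K(\sigma,\tau\mid\rho)\approx K(\sigma\mid\rho)+K(\tau\mid\sigma,\rho)$.
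\item[Counting.] For every finite nonempty set $S$ and every $\tau$, some $\sigma\in S$ has $K(\sigma\mid\tau)\geq\log|S|$. If $S$ can be enumerated from $\tau$ and $O(\log r)$ further bits, then every $\sigma\in S$ has $K(\sigma\mid\tau)\lesssim\log|S|$.
\item[Rounding.] Let $j\leq m\leq r$. If a rational within $O(2^{-j})$ of $v$ can be computed from $\tau$, then $K(\fl{v}{m}\mid\tau)\lesssim m-j$, because only $O(2^{m-j})$ candidates for $\fl{v}{m}$ remain.
\end{description}

\subsection{Complexity and Dimension in Euclidean Spaces}

For $p\in\R^m$, let $K_r(p)$ be the least value of $K(q)$ over all $q\in\Q^m$ with $\|p-q\|<2^{-r}$. As in~\cite{LutStu17}, we take the characterizations
\[\dim(p)=\liminf_{r\to\infty}\frac{K_r(p)}{r}\,,\qquad \Dim(p)=\limsup_{r\to\infty}\frac{K_r(p)}{r}\]
from~\cite{Mayo02,LutMay08} as definitions. By rounding, $K_t(a,b)\approx K(\fl{a}{t},\fl{b}{t})$ for $t\leq r$.

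Let $f_r(x)=\fl{a}{r}\,x+\fl{b}{r}$. We identify an affine function with its pair of coefficients. For $x\in[0,1)$, define
\[P_r(x)=\big(\fl{x}{r},\,\fl{f_r(\fl{x}{r})}{r}\big)\qquad\text{and}\qquad k_r(x)=K(P_r(x))\,.\]
Note that $k_r(x)$ depends on $x$ only through $\fl{x}{r}$. Since $P_r(x)$ lies within $O(2^{-r})$ of $(x,f(x))$, rounding gives $k_r(x)\approx K_r(x,f(x))$. Hence
\[\dim(x,f(x))=\liminf_{r\to\infty}\frac{k_r(x)}{r}\,.\]

\subsection{Relative Randomness}\label{ssec:relative}

A real $y\in[0,1)$ is \emph{random relative to} an oracle $A$ if there is a constant $c$ such that $K^A(\fl{y}{n})\geq n-c$ for all $n$. For each $A$, almost every $y$ has this property~\cite{DowHir10}. A tuple of reals, used as an oracle, provides all truncations of its entries.

\section{Background and Approach}\label{sec:approach}

We need only the trivial upper bound on the dimension of a point on the line.

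\begin{obs}\label{obs:upper}
For every $x\in[0,1)$, $\dim(x,f(x))\leq 1+d$. If $x$ is a dyadic rational, then $\dim(x,f(x))\leq d$.
\end{obs}
\begin{proof}
Given $\fl{x}{r}$, the second coordinate of $P_r(x)$ can be computed from $f_r$ or written out directly. Thus $k_r(x)\lesssim K(\fl{x}{r})+\min\{K_r(a,b),r\}$. The term $K(\fl{x}{r})$ is always $\lesssim r$, and it is bounded when $x$ is dyadic.
\end{proof}

To reach a value $\alpha$ between these two bounds, one needs an $x$ for which $k_r(x)/r$ comes close to $\alpha$ infinitely often without falling much below it. It is easy to make the ratio drop. The difficulty is to control how far it drops.

\subsection{Previous Work}

In~\cite{LutStu17}, the drops come from long blocks of zeros inserted into a random real. They are controlled by an inductive enumeration lemma, an oracle that lowers the complexity of $(a,b)$ at several precisions, and the main theorem of~\cite{LutStu20}. Stull~\cite{Stull22} inserts digits of $a$ instead and applies the enumeration, intersection, and oracle lemmas of~\cite{LutStu20} on two ranges of precision. For $\dim(a,b)>1$, he uses a second construction, with a discrete intermediate value argument at each stage.

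We use none of these results, but we keep two ideas from~\cite{LutStu20}. One is to enumerate the simple lines through a given point. The other is that two lines through that point either are nearly parallel, and so share information, or cross at a large angle, and so locate the point.

Bushling and Fiedler~\cite{BusFie25} refined the method of~\cite{LutStu20} to show that random points have essentially maximal complexity among the points of a line. Lemma~\ref{lem:tail} below is a local form of that principle, uniform over all dyadic intervals. Its classical counterpart is C\'ordoba's $L^2$ maximal estimate~\cite{Cord77}. In its proof we choose a second line of maximal conditional complexity, a standard substitute for the Cauchy--Schwarz inequality. A related technique appears in~\cite{CCLLMS25}.

Finally, taking the leftmost member of a class defined by complexity lower bounds is a familiar way to obtain a left-c.e.\ random real~\cite{DowHir10}. What is new here, as far as we know, is the use of this device to fix the dimension of a point on a line, together with the short proof of the local lemma that makes it possible.

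\subsection{Technical Lemmas}

The first lemma provides a point of high dimension. It is due to N.~Lutz and Stull~\cite{LutStu20}, and we reprove it.

\begin{lem}\label{lem:random}
If $y\in[0,1)$ is random relative to $(a,b)$, then $\dim(y,f(y))\geq 1+d$.
\end{lem}

The second says that randomizing all digits of $x$ after the $h$th cannot lower the complexity of the point by more than a logarithmic term, at any precision.

\begin{lem}\label{lem:tail}
Let $x\in[0,1)$, let $y\in[0,1)$ be random relative to $(a,b,x)$, and put $x_h=\fl{x}{h}+2^{-h}y$ for $h\in\N$. There is a constant $C$ such that, for all $h$ and all $r\geq\max\{h,2\}$,
\[k_r(x_h)\geq k_r(x)-C\log r\,.\]
\end{lem}

Both lemmas follow in a few lines from one inequality, Lemma~\ref{lem:key}.

\section{Main Theorem}\label{sec:main}

\begin{thm}\label{thm:main}
For all $a,b\in\R$ and $s\in[0,1]$, there is an $x\in[0,1)$ such that $\dim(x,ax+b)=s+\min\{\dim(a,b),1\}$.
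\end{thm}

\begin{proof}
Lemma~\ref{lem:random} and Observation~\ref{obs:upper} settle the case $s=1$, so let $\alpha=s+d<1+d$. By Lemma~\ref{lem:random}, there is an $r_0$ such that
\[F=\{\xi\in[0,1): k_r(\xi)\geq\alpha r\text{ for all }r\geq r_0\}\]
is nonempty. Let $x=\inf F$. For each $r$, the interval $[x,\fl{x}{r}+2^{-r})$ contains some $\xi\in F$, and then $k_r(x)=k_r(\xi)$. Hence $x\in F$, and so $\dim(x,f(x))\geq\alpha$.

Suppose that $\dim(x,f(x))>\alpha$. Since $\alpha\geq d$, Observation~\ref{obs:upper} shows that $x$ is not a dyadic rational, so infinitely many of its binary digits are $1$. Take $y\in[0,\frac12)$ random relative to $(a,b,x)$, and let $C$ and $x_h$ be as in Lemma~\ref{lem:tail}. By our supposition, we can choose $h\geq 2$ such that digit $h+1$ of $x$ is $1$ and
\[k_r(x)-C\log r\geq\alpha r\qquad\text{for all }r>h\,.\]
For $r>h$, Lemma~\ref{lem:tail} now gives $k_r(x_h)\geq\alpha r$. For $r\leq h$, we have $\fl{x_h}{r}=\fl{x}{r}$ and therefore $k_r(x_h)=k_r(x)$. Thus $x_h\in F$. But
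\[x_h<\fl{x}{h}+2^{-h-1}\leq x\,,\]
which contradicts $x=\inf F$.
\end{proof}

The main theorem of~\cite{LutStu17} is the special case $\dim(a,b)=\Dim(a,b)$. The other conclusion of that paper, that $\spec(L_{a,b})$ is always infinite, is also immediate.

\section{Future Directions}\label{sec:future}

Section~\ref{sec:main} uses the linearity of $f$ only through Observation~\ref{obs:upper} and the two lemmas, and an error of $o(r)$ in Lemma~\ref{lem:tail} would suffice. The method may therefore apply to other curves, such as the polynomial graphs studied by Koul and Nandakumar~\cite{KouNan26}. \emph{Does Lemma~\ref{lem:tail} hold for polynomials with error $o(r)$, uniformly in $h$?}

For $\alpha<d$, the leftmost point of $F$ may be a dyadic rational, and then the argument gives nothing. In particular, it does not address a question from~\cite{LutStu17}: \emph{how large can the part of $\spec(L_{a,b})$ below $d$ be?}

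\appendix
\section{Technical Appendix}
\renewcommand\thethm{\thesection.\arabic{thm}}
\setcounter{thm}{0}

\subsection{A Random Point on a Segment}

Let $x$, $y$, and $x_h$ be as in Lemma~\ref{lem:tail}. Fix $h$ and $r\geq\max\{h,2\}$, and put $n=r-h$ and $u=\fl{x}{h}$. For $0\leq t\leq n$, the triple
\[\sigma_t=\big(u,\ \fl{a}{t},\ \fl{f(u)}{h+t}\big)\]
describes $f$ on the interval $[u,u+2^{-h})$ to within $O(2^{-h-t})$. No implicit constant below depends on $h$, $r$, or $t$.

\begin{lem}\label{lem:key}
There is a $t\in\{0,\ldots,n\}$ such that $k_r(x_h)\gtrsim K(\sigma_t)+2n-t$.
\end{lem}

\begin{proof}
Write $p=P_r(x_h)=(w,q)$ and $z=(u,f_r)$. The oracle $(a,b,x)$ computes $z$ from $h$ and $r$, and $w=u+2^{-h}\fl{y}{n}$. The randomness of $y$ therefore gives
\begin{equation}\label{eq:random}
K(w\mid z)\gtrsim n\,.
\end{equation}

\emph{A second line through $p$.} Let $S$ be the set of pairs $z'=(u,g)$, where $g(\xi)=a'\xi+b'$ with $a',b'\in2^{-r}\Z$, such that
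\[\lfloor a'\rfloor=\lfloor a\rfloor\,,\qquad \fl{g(w)}{r}=q\,,\qquad K(z')\leq K(z)\,.\]
This set is finite and contains $z$. It can be enumerated from $p$ and the integers $r$, $h$, $\lfloor a\rfloor$, and $K(z)$. By counting, we can fix $z'=(u,g)\in S$ with
\begin{equation}\label{eq:second}
K(z\mid p)\lesssim\log|S|\leq K(z'\mid z,w)\,.
\end{equation}
The slopes of $g$ and $f_r$ differ by some $\Delta$ with $0\leq\Delta<1$, and $|g(w)-f_r(w)|<2^{-r}$. Let $t$ be the largest element of $\{0,\ldots,n\}$ such that $\Delta\leq2^{-t}$.

\emph{The two lines locate $w$.} If $t<n$, then $\Delta>2^{-t-1}$, so $g$ and $f_r$ agree at a rational number within $2^{t+1-r}$ of $w$. If $t=n$, then $u$ is within $2^{t-r}$ of $w$. In either case, rounding gives
\begin{equation}\label{eq:locate}
K(w\mid z,z')\lesssim t\,.
\end{equation}

\emph{The two lines share $\sigma_t$.} Both slopes are within $O(2^{-t})$ of $a$. Also,
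\[|g(u)-f_r(u)|\leq2^{-r}+\Delta|w-u|\leq2^{1-h-t}\,,\]
so both $g(u)$ and $f_r(u)$ are within $O(2^{-h-t})$ of $f(u)$. By rounding, $K(\sigma_t\mid z)\approx0$ and $K(\sigma_t\mid z')\approx0$. Using these two facts in turn, with symmetry of information,
\begin{equation}\label{eq:share}
K(z'\mid z)\lesssim K(z'\mid\sigma_t)\approx K(z')-K(\sigma_t)\leq K(z)-K(\sigma_t)\,.
\end{equation}

\emph{Conclusion.} Expand $K(z',w\mid z)$ in both orders and apply \eqref{eq:random}--\eqref{eq:share}:
\begin{align*}
K(z\mid p)\lesssim K(z'\mid z,w)&\approx K(z'\mid z)+K(w\mid z,z')-K(w\mid z)\\
&\lesssim K(z)-K(\sigma_t)+t-n\,.
\end{align*}
By~\eqref{eq:random}, and because $w$ is a coordinate of $p$, we also have
\[K(z)+n\lesssim K(z,w)\lesssim K(p)+K(z\mid p)\,.\]
Substituting the previous bound and cancelling $K(z)$ gives $K(p)\gtrsim K(\sigma_t)+2n-t$.
\end{proof}

\subsection{Proofs of the Technical Lemmas}

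\begin{proof}[Proof of Lemma~\ref{lem:random}]
Apply Lemma~\ref{lem:key} with $x=0$ and $h=0$, so that $x_h=y$ and $\sigma_t=(0,\fl{a}{t},\fl{b}{t})$. For every $r\geq 2$, it gives a $t\leq r$ with
\[k_r(y)\gtrsim K_t(a,b)+2r-t\,.\]
Given $\ve>0$, there is a $c_\ve$ such that $K_t(a,b)\geq(d-\ve)t-c_\ve$ for all $t$. Since $d\leq1$ and $t\leq r$,
\[k_r(y)\gtrsim 2r-(1-d+\ve)t-c_\ve\geq(1+d-\ve)r-c_\ve\,.\]
Divide by $r$, let $r\to\infty$, and then let $\ve\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Take $t$ from Lemma~\ref{lem:key}. Given $\sigma_t$, another $n$ bits specify $\fl{x}{r}$. We can then compute
\[\fl{f(u)}{h+t}+\fl{a}{t}\cdot(\fl{x}{r}-u)\,,\]
which is within $O(2^{-h-t})$ of $f_r(\fl{x}{r})$. By rounding, $r-(h+t)=n-t$ further bits specify the second coordinate of $P_r(x)$. Hence
\[k_r(x)\lesssim K(\sigma_t)+2n-t\lesssim k_r(x_h)\,.\qedhere\]
\end{proof}

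\end{document}
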